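\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal H_n^{(m)}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Signed regions of Hilbert series specializations of the superspace coinvariant ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corteel and Lentfer determined the signs of the coefficients of the Hilbert series of the superspace coinvariant ring at $u=-q^2$, and conjectured that at $u=-q^m$ these coefficients form $\min(n,m)$ runs of constant sign.
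We prove that this specialization has exactly $\min(n,m)-1$ positive zeros, which gives the conjectured lower bound for all $n$ and $m$.
We then prove the conjectured equality for every $m$ and all $n\geq Cm$, where $C$ is an absolute constant.
For fixed $m$, we locate the sign changes asymptotically at the zeros of a Hermite polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\ldots,x_n$ be commuting variables and $\theta_1,\ldots,\theta_n$ anticommuting variables, with $\mathfrak S_n$ permuting both sets simultaneously. The \textbf{superspace coinvariant ring} is
\[
R_n^{(1,1)}=\C[x_1,\ldots,x_n,\theta_1,\ldots,\theta_n]/\langle \C[x_1,\ldots,x_n,\theta_1,\ldots,\theta_n]_+^{\mathfrak S_n}\rangle .
\]
Let $q$ and $u$ record the degrees in the $x_i$ and the $\theta_i$. Rhoades and Wilson \cite{RW} proved that
\begin{equation}\label{eq:RW}
\Hilb(R_n^{(1,1)};q;u)=\sum_{k=1}^n [k]_q!\,S[n,k]\,u^{n-k},
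\end{equation}
where $S[n,k]$ is a $q$-Stirling number. The Frobenius series is also known \cite{MRW}, as is its analogue for wreath products \cite{BCJLR}. We study the specializations
\[
\HH(q):=\Hilb(R_n^{(1,1)};q;u)|_{u=-q^m},
\]
which arise in work of Swanson--Wallach \cite{SW} from Euler characteristics of generalized exterior derivative complexes.

A \textbf{signed region} of a real polynomial is a maximal run of equal signs in its sequence of nonzero coefficients. Corteel and Lentfer proved the following, and with it a conjecture of Sagan--Swanson \cite[Conjecture 7.9]{SS}.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{CL}}]\label{thm:CL}
We have $\mathcal H_n^{(2)}=1+\sum_{i=1}^n\big(\binom ni-\binom n{i-1}\big)q^i$. For $n\geq2$ this has two signed regions, which meet in the middle degree.
\end{theorem}

They proposed an extension to every $m$, which they checked for $n,m\leq 13$.

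\begin{conjecture}[{\cite[Section 8]{CL}}]\label{conj}
For $m\geq2$ and $n\geq1$, the polynomial $\HH$ has exactly $\min(n,m)$ signed regions.
\end{conjecture}

Our first result accounts for the number $\min(n,m)$.

\begin{theorem}\label{thm:zeros}
For all $n,m\geq1$, the polynomial $\HH$ has exactly $\min(n,m)-1$ positive real zeros. They are simple and greater than $1$.
\end{theorem}

By Descartes' rule, a nonzero real polynomial has at least as many sign changes as positive zeros. Avenda\~no \cite{Av} showed that equality holds after multiplication by any sufficiently large power of $1+q$. So we obtain one inequality in the conjecture, and a smoothed form of the other.

\begin{corollary}\label{cor:lower}
For all $n,m\geq1$, the polynomial $\HH$ has at least $\min(n,m)$ signed regions, and $(1+q)^N\HH$ has exactly $\min(n,m)$ for all sufficiently large $N$.
\end{corollary}

Our main result extends the sign statement of Theorem~\ref{thm:CL} to every $m$, once $n$ exceeds a fixed multiple of $m$.

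\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $m\geq2$ and $n\geq Cm$, the polynomial $\HH$ has exactly $m$ signed regions.
\end{theorem}

The conjecture predicts $m$ regions exactly when $n\geq m$, so our threshold has the predicted order of magnitude. We can also say where the regions meet. Let $\He_d(x)=(-1)^de^{x^2/2}\partial_x^d e^{-x^2/2}$ be the Hermite polynomial.

\begin{theorem}\label{thm:hermite}
Fix $m\geq2$, and let $\zeta_1<\cdots<\zeta_{m-1}$ be the zeros of $\He_{m-1}$. As $n\to\infty$, the $i$th sign change of $\HH$ occurs in degree
\[
\frac{(m-1)n}{2}+(\zeta_i+o(1))\sqrt{\frac{(m^2-1)n}{12}}.
\]
\end{theorem}

\begin{remark}
We do not prove all of Conjecture~\ref{conj}, and we do not compute $C$. For $m>\binom n2$ the conjecture is immediate, since the summands of equation~\eqref{eq:RW} then occupy disjoint ranges of degrees. What remains is the upper bound for $n/C<m\leq\binom n2$. We know of no earlier result covering infinitely many $n$ for any fixed $m\geq3$.
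\end{remark}

Section~\ref{sec:background} collects the formulas and analytic tools that we use. Section~\ref{sec:zeros} contains the proof of Theorem~\ref{thm:zeros}. In Section~\ref{sec:tails}, we show that there are no sign changes away from the middle degree. In Section~\ref{sec:middle}, we count those near the middle degree and deduce Theorems~\ref{thm:main} and~\ref{thm:hermite}.

\section{Background}\label{sec:background}

In this section, we fix notation and recall some facts about $q$-Stirling numbers, divided differences, and saddle points.

Write $[k]=[k]_q=1+q+\cdots+q^{k-1}$, $[k]!=[1]\cdots[k]$, and $(q;q)_k=\prod_{i=1}^k(1-q^i)$. The coefficient of $q^\ell$ in $f$ is $\langle q^\ell\rangle f$. The \textbf{$q$-Stirling numbers} are given by $S[0,k]=\delta_{0,k}$ and
\begin{equation}\label{eq:stirling}
S[n,k]=S[n-1,k-1]+[k]S[n-1,k].
\end{equation}
Equivalently, $S[n,k]=h_{n-k}([1],\ldots,[k])$, where $h_j$ is the complete homogeneous symmetric polynomial. Throughout, we put
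\[
d:=m-1,\qquad \lambda:=n/m,\qquad a_\ell:=\langle q^\ell\rangle\HH .
\]

\begin{proposition}[{\cite[Theorem 5.4 and Proposition 6.1]{CL}}]
The polynomial $\HH$ has degree at most $nd$, and
\begin{equation}\label{eq:closed}
\HH=\sum_{j=0}^{d}q^j\,\big(q^j[m-j]\big)^n\prod_{i=j+1}^{d}(1-q^i).
\end{equation}
\end{proposition}

The \textbf{divided difference} of $f$ at distinct points $x_1,\ldots,x_m$ is
\[
\Delta(f;x_1,\ldots,x_m)=\sum_{k=1}^m\frac{f(x_k)}{\prod_{i\neq k}(x_k-x_i)}.
\]
For $f=x^{N-1}$ it equals $h_{N-m}(x_1,\ldots,x_m)$. If $f$ is holomorphic on a convex open set containing the $x_k$, the Hermite--Genocchi formula (see \cite{dB}) states that
\begin{equation}\label{eq:HG}
\Delta(f;x_1,\ldots,x_m)=\frac1{d!}\int f^{(d)}(t_1x_1+\cdots+t_mx_m)\,\mathrm d\nu(t),
\end{equation}
where $\nu$ is the uniform probability measure on the simplex $\{t_k\geq0,\ \sum t_k=1\}$.

A statement holds \textbf{for large $\lambda$} if it holds whenever $m\geq2$ and $\lambda$ exceeds some constant. To prove such a statement, we take an arbitrary sequence of parameters with $\lambda\to\infty$ and prove it along a subsequence. All $o(\cdot)$ terms refer to this sequence and are uniform in the remaining variables. The integer $m$ may be bounded or not; in either case $m\log\lambda=o(n)$. Implied constants, and positive constants called $c$, may depend on fixed parameters $\eps$ and $\delta$.

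We will use the Borel--Carath\'eodory inequality in the following form. If $f$ is holomorphic with $|\log|f||\leq M$ on a fixed disc centered at $0$, then $\log(f(z)/f(0))$ and its first two derivatives are $O(M)$ on any fixed smaller concentric disc. We also need the standard saddle point estimate (see \cite[Chapter VIII]{FS}).

\begin{lemma}\label{lem:laplace}
Fix $\delta>0$, and let $v>0$ be bounded away from $0$ and $\infty$. Let $\Phi$ be holomorphic on $|z-z_0|\leq2\delta$, with $\Phi'(z_0)=0$ and $|\Phi''-v|\leq v/2$. Let $\Gamma$ be an upward path made of two segments of length $\delta$ that meet at $z_0$, each within angle $\pi/12$ of the vertical. Then, uniformly as $n\to\infty$,
\[
\frac1\ii\int_\Gamma e^{n\Phi(z)}\,\mathrm dz=(1+o(1))\sqrt{\frac{2\pi}{n\Phi''(z_0)}}\;e^{n\Phi(z_0)}.
\]
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\re(\Phi(z)-\Phi(z_0))\leq-v|z-z_0|^2/6$ and $\Phi'''=O(1)$. Rescale $z-z_0$ by $\sqrt n$ and apply dominated convergence.
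\end{proof}

\section{Positive zeros of \texorpdfstring{$\HH$}{Hn(m)}}\label{sec:zeros}

In this section, we prove Theorem~\ref{thm:zeros} by following the zeros of
\[
F_n(y):=\Hilb(R_n^{(1,1)};q;-y)
\]
as $q$ varies. This polynomial in $y$ has leading term $(-y)^{n-1}$ and constant term $[n]!$. With $G(y)=(1-y)F_n(y)$, equations~\eqref{eq:RW} and~\eqref{eq:stirling} give
\begin{equation}\label{eq:Frec}
(q-1)F_{n+1}(y)=q^{n+1}G(y/q)-G(y).
\end{equation}
The first lemma is a variant of the known fact that the $q$-derivative preserves logarithmic mesh; see Lamprecht \cite{La}. Real-rootedness of the related $q$-Eulerian polynomials is due to Savage--Visontai \cite{SV}.

\begin{lemma}\label{lem:mesh}
For $q>1$ we have $F_n(y)=\prod_{i=1}^{n-1}(\rho_i-y)$, where the $\rho_i$ are real and satisfy $\rho_i>q\rho_{i-1}$, with $\rho_0:=1$.
\end{lemma}

\begin{proof}
We induct on $n$, starting from $F_1=1$. By equation~\eqref{eq:Frec}, every solution of
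\begin{equation}\label{eq:ratio}
q\prod_{l=0}^{n-1}\frac{q\rho_l-y}{\rho_l-y}=1
\end{equation}
is a zero of $F_{n+1}$. For $1\leq i<n$, the left side runs from $0$ to $+\infty$ on $(q\rho_{i-1},\rho_i)$. On $(q\rho_{n-1},\infty)$ it runs from $0$ to $q$. These $n$ intervals therefore contain one zero each, say $\tilde\rho_1<\cdots<\tilde\rho_n$. Finally, $\tilde\rho_1>q$ and $\tilde\rho_{i+1}>q\rho_i>q\tilde\rho_i$.
\end{proof}

Write $q=e^s$ and $\rho_i=q^{\eta_i(s)}$. The zeros are simple, so each $\eta_i$ is smooth on $s>0$.

\begin{lemma}\label{lem:eta}
For $1\leq i\leq n-1$, the function $\eta_i$ has negative derivative and maps $(0,\infty)$ onto $(i,\infty)$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $n$, noting that $\eta_0=0$. If $q^{\eta(s)}$ is a zero of $F_{n+1}$, then equation~\eqref{eq:ratio} reads
\[
s+\sum_{l=0}^{n-1}\varphi(s,\eta_l-\eta)=0,\qquad\text{where}\quad \varphi(s,t):=\log\frac{1-e^{s(t+1)}}{1-e^{st}}\quad\text{for }t\notin[-1,0].
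\]
Since $e^\varphi=q+(q-1)/(e^{st}-1)$, we have $\partial_t\varphi<0$. Also $s\,\partial_s\varphi=B(st+s)-B(st)>0$, because $B(x)=x/(1-e^{-x})$ is increasing. Differentiating in $s$ gives
\[
\eta'\sum_l\partial_t\varphi=1+\sum_l\partial_s\varphi+\sum_l\eta_l'\,\partial_t\varphi>0,
\]
so $\eta'<0$.

By Lemma~\ref{lem:mesh} we have $\eta_i>i$, while $\sum_i\eta_i=\log_q[n]!\to\binom n2$ as $s\to\infty$. Hence $\eta_i\to i$. If $\eta_i$ stayed bounded as $s\to0$, then $\rho_i\to1$, and $F_n(1)$ would vanish at $q=1$. But this value is $\HH(1)=1$, by equation~\eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
For $0<q\leq1$, all terms in equation~\eqref{eq:closed} are nonnegative and the last is positive. For $q>1$, we have $\HH=\prod_{i=1}^{n-1}(q^{\eta_i}-q^m)$. By Lemma~\ref{lem:eta}, the $i$th factor has one simple zero if $i<m$, and no zero otherwise. No two factors vanish together, since $\eta_1<\cdots<\eta_{n-1}$.
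\end{proof}

\begin{example}
The polynomial $\mathcal H_3^{(3)}=1+2q+2q^2-q^3-3q^4-q^5+q^6$ takes the values $1,-11,241$ at $q=1,2,3$. Its two positive zeros account for both of its sign changes.
\end{example}

\section{Coefficients of low and high degree}\label{sec:tails}

In this section, we confine the sign changes to a window around the middle degree.

\begin{proposition}\label{prop:tails}
Fix $\eps>0$. For large $\lambda$ and all $0\leq\ell\leq(\frac12-\eps)nd$, we have $a_\ell>0$ and $(-1)^da_{nd-\ell}>0$.
\end{proposition}

The second inequality concerns the reversed polynomial $U(q):=(-1)^dq^{nd}\,\HH(1/q)$. At this end the terms of equation~\eqref{eq:closed} cancel heavily, so we begin with another formula. For $|q|<1$, define
\[
g(x):=\prod_{i\geq1}\frac{1-q^i}{1-q^i(1-x)},
\]
which is holomorphic and nonzero on $|1-x|<1/|q|$.

\begin{lemma}\label{lem:divided}
For $0<|q|<1$ and $x_k=1-q^k$, we have
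\[
U(q)=\frac{(q;q)_d}{(1-q)^n}\,\Delta\big(x^{n-1}g(x);x_1,\ldots,x_m\big).
\]
\end{lemma}

\begin{proof}
Put $\alpha_k=mk-\binom{k+1}2$. Setting $j=m-k$ in equation~\eqref{eq:closed} gives
\[
U=\sum_{k=1}^m(-1)^{m-k}q^{-\alpha_k}\frac{(q;q)_d}{(q;q)_{m-k}}[k]^n.
\]
On the other hand, $\prod_{i\neq k}(x_k-x_i)=(-1)^{m-k}q^{\alpha_k}(q;q)_{k-1}(q;q)_{m-k}$. Since $g(x_k)=(q;q)_k$, we also have $x_k^{n-1}g(x_k)=(1-q)^n[k]^n(q;q)_{k-1}$. The two sums agree term by term.
\end{proof}

The smallest degrees can be treated directly.

\begin{lemma}\label{lem:ends}
There is an absolute constant $\eps_0>0$ such that, for large $\lambda$ and $0\leq\ell\leq\eps_0n$, both $a_\ell$ and $\langle q^\ell\rangle U$ are positive.
\end{lemma}

\begin{proof}
Up to degree $n$, the polynomial $\HH$ agrees with $f=(q;q)_d[m]^n$. Write $qf'/f=\sum_{k\geq1}e_kq^k$. Then $e_1=n-1$ and $|e_k|\leq2nk$. Let $1\leq\ell\leq n/40$, and suppose that $a_k\geq20a_{k-1}$ for $1\leq k<\ell$. Since $a_0=1$,
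\[
\ell a_\ell=\sum_{k=1}^\ell e_ka_{\ell-k}\geq\Big(n-1-2n\sum_{k\geq2}k\,20^{1-k}\Big)a_{\ell-1}\geq\frac n2\,a_{\ell-1}.
\]
Thus $a_\ell\geq20a_{\ell-1}>0$, and the first claim follows by induction.

For the second claim, expand
\[
g((1-q)y)=\prod_{i\geq1}\big(1+q^iy/[i]\big)^{-1}=\sum_{0\leq j\leq i}\gamma_{i,j}\,q^iy^j.
\]
Here $\gamma_{0,0}=1$, and Cauchy's estimate on $|y|=1$, $|q|=1/4$ gives $|\gamma_{i,j}|\leq K^i$ for an absolute constant $K$. Substituting $x=(1-q)y$ in Lemma~\ref{lem:divided} yields the identity of formal power series
\begin{equation}\label{eq:Useries}
U=\frac{[d]!}{1-q}\sum_{0\leq j\leq i}\gamma_{i,j}\,q^iS[n+j,m].
\end{equation}
Let $\sigma(N,k)=\langle q^k\rangle S[N,m]$. Now $S[N,m]=\Delta(y^{N-1};[1],\ldots,[m])$ and $[k]=1+q[k-1]$, so the binomial theorem gives
\[
\sigma(N,k)=\sum_{l=d}^{k+d}\binom{N-1}{l}\langle q^{k+d-l}\rangle S[l,d].
\]
By equation~\eqref{eq:stirling}, each coefficient of a $q$-Stirling number is weakly increasing in the first argument.

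Let $\eps_0\leq1/40$, $N\geq n$, and $1\leq k\leq\eps_0n$. Compare the term $l$ of $\sigma(N+1,k-1)$ with the term $l+1$ of $\sigma(N,k)$. For large $\lambda$ we have $l+1\leq k+d\leq2\eps_0n$, so
\[
\binom Nl\Big/\binom{N-1}{l+1}=\frac{N(l+1)}{(N-l)(N-l-1)}\leq8\eps_0 .
\]
Hence $\sigma(N+1,k-1)\leq8\eps_0\,\sigma(N,k)$. It follows that $\sigma(n+j,\ell-i)\leq(8\eps_0)^i\sigma(n,\ell)$ for $j\leq i\leq\ell\leq\eps_0n$.

Choose $\eps_0$ so that $\sum_{i\geq1}(i+1)(8K\eps_0)^i\leq1/2$. Then the sum in equation~\eqref{eq:Useries} has positive constant term and nonnegative coefficients up to degree $\eps_0n$. All coefficients of $[d]!/(1-q)$ are positive, which finishes the proof.
\end{proof}

For the rest of this section, suppose that $\eps n\leq\ell\leq(\frac12-\eps)nd$. Choose $r\in(0,1)$ so that the distribution $r^k/[m]_r$ on $\{0,\ldots,d\}$ has mean $\ell/n$, and put $h=1-r$. This mean lies between $dr^d/2$ and $r/(1-r)$, so
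\[
r\geq c,\qquad r^d\leq1-2\eps,\qquad hd\geq2\eps .
\]
Let $r_1=re^{h/10}$ and $\mathcal D=\{re^{hz}:|z|\leq1/10\}$. Then $|q-r|\leq h/9$ on $\mathcal D$, and
\begin{equation}\label{eq:euler}
\sum_{i\geq1}-\log(1-r_1^i)\leq\frac{\pi^2}{6(1-r_1)}=O(m).
\end{equation}
We will write both $\HH$ and $U$ as averages of large powers. In the next lemma, each term of the average is either positive in degree $\ell$ or negligible.

\begin{lemma}\label{lem:mixture}
Suppose that $f(q)=\int\Psi_t(q)A_t(q)^N\,\mathrm d\nu(t)$, where $\nu$ is a probability measure, $n-m\leq N\leq n$, each $A_t$ is a polynomial with $0\leq A_t\leq[m]$ coefficientwise, and each $\Psi_t$ is holomorphic on $|q|<1$ with real coefficients. Assume, uniformly in $t$, that
\begin{enumerate}[(a)]
\item $|\Psi_t|\leq e^{o(n)}$ on $|q|\leq r_1$;
\item $|\Psi_t|\geq e^{-o(n)}$ on $\mathcal D$, and $\Psi_t(r)>0$;
\item $A_t(r)\geq(1-1/\lambda)[m]_r$ on a set of measure $e^{-o(n)}$.
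\end{enumerate}
Then $\langle q^\ell\rangle f>0$ for large $\lambda$.
\end{lemma}

\begin{proof}
Put $q=re^{hz}$, $\phi(z)=[m]_q/[m]_r$, and $\phi_t(z)=A_t(q)/[m]_r$. Then $\phi(z)=\mathbb Ee^{zX}$, where $X$ takes the value $hk$, for $0\leq k\leq d$, with probability $r^k/[m]_r\leq he^{-hk}/(2\eps)$. In particular, $\mathbb Ee^{X/2}=O(1)$ and $\ell h/n=\mathbb EX=O(1)$.

Along a subsequence, $h\to h_0\in[0,1)$ and $X$ converges in law. If $h_0=0$, the limit is a possibly truncated exponential law. Otherwise it is a possibly truncated geometric law with atoms at $0$ and $h_0$. So $v=\operatorname{Var}X$ is bounded away from $0$ and $\infty$.

The function $\Phi(z)=\log\phi(z)-z\ell h/n$ satisfies $\Phi(0)=\Phi'(0)=0$. Fix $\delta\leq1/80$ so small that $|\phi-1|\leq1/2$ and $|\Phi''-v|\leq v/4$ on $|z|\leq4\delta$. Summing the geometric series gives $\phi(\ii y)=O(1/|y|)$ for $|y|\leq\pi/h$. Together with the convergence in law, this provides a constant $\kappa>0$ with
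\begin{equation}\label{eq:minor}
|\phi(\ii y)|\leq1-2\kappa\qquad\text{for }\delta\leq|y|\leq\pi/h.
\end{equation}

Up to a positive factor independent of $t$, the coefficient $\langle q^\ell\rangle\Psi_tA_t^N$ equals
\[
I_t=\frac1\ii\int_{z_0-\ii\pi/h}^{z_0+\ii\pi/h}\Psi_t(re^{hz})\,\phi_t(z)^Ne^{-\ell hz}\,\mathrm dz,
\]
for any real $z_0\leq1/10$. Let $\eta>0$ be a small constant. If $\phi_t(0)<1-\eta$, then taking $z_0=0$ gives $|I_t|\leq(1-\eta)^ne^{o(n)}$.

Suppose instead that $\phi_t(0)\geq1-\eta$. Then $\phi-\phi_t$ is the moment generating function of a positive measure of mass at most $\eta$ that is dominated by the law of $X$. By Cauchy--Schwarz, $\phi-\phi_t=O(\sqrt\eta)$ on $\re z\leq1/10$. By (a), (b), and Borel--Carath\'eodory, the integrand is $e^{n\Phi_t}$ on $|z|\leq3\delta$, where $\Phi_t$ is real on the real axis, and $\Phi_t-\Phi$ and its first two derivatives are $O(\sqrt\eta)+o(1)$.

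For small $\eta$, it follows that $\Phi_t$ has a real critical point $z_0$, and both $z_0$ and $\Phi_t(z_0)$ are $O(\sqrt\eta)+o(1)$. We integrate through this point. By Lemma~\ref{lem:laplace}, the part with $|z-z_0|\leq\delta$ is positive and at least $e^{-O(\sqrt\eta\,n)-o(n)}$. By equation~\eqref{eq:minor}, the remaining part has modulus at most $e^{-\kappa n}$ if $\eta$ is small. So we may fix $\eta$ such that $I_t>0$ whenever $\phi_t(0)\geq1-\eta$.

On the set in (c), the same estimates hold with $1/\lambda$ in place of $\eta$, and they give $I_t\geq e^{-o(n)}$. Therefore $\int I_t\,\mathrm d\nu\geq e^{-o(n)}-(1-\eta)^ne^{o(n)}>0$.
\end{proof}

To check (b) for $U$, we need an estimate that is uniform in $d\geq1$.

\begin{lemma}\label{lem:coefficient}
Let $G$ be holomorphic with $G(w)=w+o(1)$ on $|w|\leq3$. Then $|\langle w^d\rangle e^{dG(w)}|\geq e^{-O(d)}$. This coefficient is positive if $G$ is real on the real axis.
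\end{lemma}

\begin{proof}
By Rouch\'e's theorem, $wG'(w)=1$ has a unique solution $w_0=1+o(1)$ in $|w|<2$, and $w_0$ is real if $G$ is. Let $\chi(\theta)=G(w_0e^{\ii\theta})-G(w_0)-\ii\theta$. Then $\chi(0)=\chi'(0)=0$ and $\chi''=-e^{\ii\theta}+o(1)$, so $\chi=e^{\ii\theta}-1-\ii\theta+o(\theta^2)$ on $[-\pi,\pi]$. Dropping the error term changes $e^{d\chi}$ by $o(d\theta^2)e^{-cd\theta^2}$. Hence
\[
\langle w^d\rangle e^{dG}=\Big(\frac{e^{G(w_0)}}{w_0}\Big)^d\frac1{2\pi}\int_{-\pi}^\pi e^{d\chi(\theta)}\,\mathrm d\theta
=\Big(\frac{e^{G(w_0)}}{w_0}\Big)^d\Big(\frac{d^de^{-d}}{d!}+o(d^{-1/2})\Big),
\]
and $d^de^{-d}/d!\geq cd^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
We may assume that $\eps\leq\eps_0$, and then by Lemma~\ref{lem:ends} that $\ell\geq\eps n$.

For $\HH$, apply Lemma~\ref{lem:mixture} to equation~\eqref{eq:closed}. We take $N=n$, the uniform measure on $j\in\{0,\ldots,d\}$, $A_j=q^j[m-j]$, and $\Psi_j=mq^j\prod_{i=j+1}^d(1-q^i)$. Conditions (a) and (b) follow from equation~\eqref{eq:euler} and $r\geq c$. Condition (c) holds at $j=0$.

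For $U$, let $\nu$ be uniform on the simplex, and put $A_t=\sum_kt_k[k]$ and $x=(1-q)A_t(q)$. Lemma~\ref{lem:divided} and equation~\eqref{eq:HG} give $h^mU=\int\Psi_tA_t^{n-m}\,\mathrm d\nu$, where
\[
\Psi_t=\frac{h^m(q;q)_d}{(1-q)^m}\,\langle\zeta^d\rangle\,(1+\zeta)^{n-1}g(x+x\zeta).
\]
The set $t_m\geq1-1/\lambda$ has measure $\lambda^{-d}=e^{-o(n)}$, which gives (c).

Let $|q|\leq r_1$ and $\tau=(1-|q|)/|1-q|\leq1$. We have
\[
|1-x|\leq1-(1-|q|)A_t(|q|)\qquad\text{and}\qquad|x|\leq|1-q|\,A_t(|q|).
\]
Thus $|1-x-x\zeta|\leq1$ for $|\zeta|\leq\tau$, and there $\log|g(x+x\zeta)|=O(m)$ by equation~\eqref{eq:euler}. Cauchy's estimate on $|\zeta|=\tau/\lambda$ now gives
\[
|\Psi_t|\leq e^{O(m)}\lambda^d\big(h/(1-|q|)\big)^m\leq e^{o(n)},
\]
which is (a).

On $\mathcal D$ we have $\tau\geq4/5$, so $\log(g(x+x\zeta)/g(x))=O(m|\zeta|)$ for $|\zeta|\leq1/2$. With $\zeta=wd/n$, it follows that $(1+\zeta)^{n-1}g(x+x\zeta)=g(x)e^{dG(w)}$, where $G(w)=w+o(1)$ on $|w|\leq3$. Lemma~\ref{lem:coefficient} gives $|\Psi_t|\geq e^{-O(m)}$ on $\mathcal D$ and $\Psi_t(r)>0$. This is (b).
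\end{proof}

\section{The middle coefficients and the conjecture of Corteel--Lentfer}\label{sec:middle}

In this section, we show that at most $d$ sign changes occur near the middle degree. The plan is to approximate $a_\ell$ by an entire function of $\ell$, and to count the zeros of that function in a complex disc. This requires a zero-free annulus for $\HH$ around $q=1$.

When $m$ is large compared with $\lambda$, no single term of equation~\eqref{eq:closed} dominates on that annulus. We handle this by an expansion in Poisson moments, a device familiar from analytic depoissonization \cite{JS}.

\begin{lemma}\label{lem:poisson}
Let $J\to\infty$ through integers, let $\xi=o(J)$ be complex, and let $\psi$ be holomorphic with $\psi=o(J)$ on $|w|\leq6J$. Then $s=\xi e^{\psi'(s)}$ has a unique solution in $|s|<J$, and
\[
\sum_{j=0}^J\frac{\xi^j}{j!}e^{\psi(j)}=(1+o(1))\exp\big(s+\psi(s)-s\psi'(s)\big).
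\]
The exponent on the right is $o(J)$.
\end{lemma}

\begin{proof}
On $|w|\leq5J$ we have $\psi'=o(1)$ and $\psi''=o(1/J)$. Rouch\'e's theorem gives the solution $s=o(J)$. Put $\chi(w)=\psi(s+w)-\psi(s)-w\psi'(s)$, so that $\chi=o(|w|^2/J)$ for $|w|\leq4J$. The claim is equivalent to
\begin{equation}\label{eq:poisson}
\sum_{j=0}^J\frac{s^j}{j!}e^{\chi(j-s)}=(1+o(1))e^s.
\end{equation}
Write $e^{\chi(w)}=\sum_kc_kw^k$, with $c_0=1$. Cauchy's estimates on the circles of radii $4J$ and $4\sqrt{kJ}$ give
\[
|c_k|\leq e^{o(J)}(4J)^{-k}\quad(k\geq0),\qquad |c_k|\leq(kJ)^{-k/2}\quad(1\leq k\leq J).
\]
Let $T(w)=\sum_{k\leq J}c_kw^k$. By the first bound, $|e^{\chi(j-s)}-T(j-s)|\leq e^{o(J)}2^{-J}$ for $j\leq J$, and $|T(j-s)|\leq e^{o(J)}(j/J)^J\leq e^{o(J)+j}$ for $j>J$. Also $\sum_{j>J}(e|s|)^j/j!\leq e^{-J}$. So, up to an error of at most $e^{o(J)}2^{-J}=o(|e^s|)$, the left side of equation~\eqref{eq:poisson} is
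\[
\sum_{j\geq0}\frac{s^j}{j!}T(j-s)=e^s\sum_{k=0}^Jc_k\mu_k,\qquad\text{where}\quad\sum_{k\geq0}\mu_k\frac{y^k}{k!}=e^{s(e^y-1-y)}.
\]
Fix $K>2$ and let $1\leq k\leq J$. On $|y|=K\sqrt{k/J}$ we have $s(e^y-1-y)=o(k)$, so eventually $|\mu_k|\leq(kJ)^{k/2}(2/K)^k$. Hence $\sum_{k=1}^J|c_k\mu_k|\leq2/(K-2)$. Since $K$ is arbitrary, this proves equation~\eqref{eq:poisson}.
\end{proof}

We now use the coordinate $q=e^{z/m}$. Define the entire function $P(z):=m^{-n}e^{-ndz/2m}\,\HH(e^{z/m})$, and for $|z|\leq1$ let
\[
L(z):=\log\frac{e^{-zd/2m}[m]}{m}=\log\frac{\sinh(z/2)}{m\sinh(z/2m)}=\sum_{k\geq1,\ m\nmid k}\log\Big(1+\frac{z^2}{4\pi^2k^2}\Big).
\]
We have $L(0)=L'(0)=0$, and differentiating termwise shows that
\begin{equation}\label{eq:L}
|L''(z)-v|\leq\frac v{10}\quad\text{for }|z|\leq1,\qquad\text{where}\quad v:=L''(0)=\frac{1-m^{-2}}{12}\in\Big[\frac1{16},\frac1{12}\Big].
\end{equation}

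\begin{lemma}\label{lem:annulus}
Fix $0<\eps<1$. For large $\lambda$, there is a holomorphic function $E=O(m)$ on $\eps\leq|z|\leq1$ such that $P(z)=(-z)^de^{nL(z)+E(z)}$ there.
\end{lemma}

\begin{proof}
Let $\omega(w)=\log((e^w-1)/w)=\sum_{k\geq1}\omega_kw^k$, which converges for $|w|<2\pi$. For $j\leq d$,
\begin{equation}\label{eq:poch}
(q;q)_j=j!\,(-z/m)^j\exp\sum_{i=1}^j\omega(iz/m).
\end{equation}
By equation~\eqref{eq:closed}, $\HH=(q;q)_d[m]^nY$, where
\[
Y=\sum_{j=0}^dy_j,\qquad y_j=\frac{q^j\,b(j)^n}{(q;q)_j},\qquad b(w)=1-\frac{e^{wz/m}-1}{e^z-1}.
\]
Since $d!/m^d=e^{O(m)}$, it suffices to show that $Y$ has a continuous logarithm of size $O(m)$ on the annulus.

The numbers $1,q,\ldots,q^d$ lie in a sector of opening $1$ and have moduli in $[1/e,e]$. Hence $|q^j[m-j]|+cj\leq|[m]|\leq em$, and so $|b(j)|\leq e^{-cj/m}$. By equation~\eqref{eq:poch},
\[
|y_j|\leq\Xi^j/j!\qquad\text{for some }\Xi=O(me^{-c\lambda}).
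\]
If $m<\lambda^3$, then $\Xi=o(1)$ and $Y=1+o(1)$, as required.

Otherwise, let $J=\lfloor m/\lambda^2\rfloor$, so that $J\to\infty$ and $\Xi=o(J)$. Let $p_k$ be the polynomial with $p_k(j)=1^k+\cdots+j^k$. The Bernoulli numbers satisfy $|B_i|\leq i!$, so Faulhaber's formula gives $|p_k(w)|\leq(|w|+k)^{k+1}$. Define
\[
\xi=-\frac{mq}z\exp\Big(-\frac{\lambda z}{e^z-1}\Big),\qquad
\psi(w)=n\log b(w)+\frac{\lambda zw}{e^z-1}-\sum_{k=1}^J\omega_k(z/m)^kp_k(w).
\]
As $\re(z/(e^z-1))\geq c$ on $|z|\leq1$, we have $\xi=o(J)$. For $|w|\leq6J$, the first two terms of $\psi$ sum to $O(nJ^2/m^2)$, and the last is $O(J^2/m)$. So $\psi=o(J)$ there.

By equation~\eqref{eq:poch}, $y_j=(1+O(e^{-J}))\,\xi^je^{\psi(j)}/j!$ for $j\leq J$, the error coming from the omitted terms with $k>J$. Moreover $\sum_{j>J}|y_j|\leq e^{-J}$. Thus
\[
Y=\sum_{j=0}^J\frac{\xi^j}{j!}e^{\psi(j)}+O(e^{\Xi-J}).
\]
Lemma~\ref{lem:poisson} gives $Y=(1+o(1))e^{W(z)}$ with $W=o(J)$. The function $W$ is continuous because the solution $s$ in that lemma is unique. This provides the required logarithm.
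\end{proof}

\begin{proposition}\label{prop:middle}
There is an absolute constant $\eps>0$ such that, for large $\lambda$, the coefficients $a_\ell$ with $|\ell-nd/2|<\eps nm$ have at most $d$ sign changes.
\end{proposition}

\begin{proof}
With $x=(\ell-nd/2)/(nm)$, Cauchy's formula gives $a_\ell=\frac{m^{n-1}}{2\pi}(I(x)+R(x))$, where
\[
I(x)=\int_{-1}^1P(\ii y)e^{-\ii nxy}\,\mathrm dy,\qquad R(x)=\int_{1\leq|y|\leq\pi m}P(\ii y)e^{-\ii nxy}\,\mathrm dy.
\]
Both functions are entire, and both are real on the real axis.

First we bound $R$ on the real axis. Let $q=e^{\ii y/m}$ and $k\leq m$. For $4\leq|y|\leq\pi m$ we have $|[k]|/m\leq\pi/|y|$. For $1\leq|y|\leq4$ we have
\[
k^2-|[k]|^2=2\sum_{0\leq i,j<k}\sin^2\frac{(i-j)y}{2m}\geq c\,\frac{k^2(k^2-1)}{m^2},
\]
so $|[k]|/m$ is bounded away from $1$. Thus $|[k]|/m\leq(2|y|)^{-c}$ on the whole range, with $c$ absolute. By equation~\eqref{eq:closed}, $|P(\ii y)|\leq m2^d(2|y|)^{-cn}$. Hence there is an absolute constant $c_0>0$ such that, for large $\lambda$,
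\begin{equation}\label{eq:R}
|R^{(k)}(x)|\leq n^ke^{-c_0n}\qquad\text{for real $x$ and }0\leq k\leq d.
\end{equation}
Fix $\eps\leq1/100$ with $40\eps^2<c_0$.

Next we estimate $I$ on the complex circle $|x|=\eps$. By Lemma~\ref{lem:annulus}, $P'/(nP)=L'+o(1)$ on $2\eps\leq|z|\leq1/2$, and the same holds for the derivatives. Consider the disc $|z-x/v|\leq3\eps$, in which $9\eps\leq|z|\leq19\eps$. On its boundary, $|vz-x|=3\eps v$, while $|L'(z)-vz|\leq1.9\,\eps v$ by equation~\eqref{eq:L}. So $P'/P=nx$ has a unique solution $z_x$ in this disc. It depends continuously on $x$, and it winds once around $0$ as $x$ does.

Deform the path in $I(x)=\frac1\ii\int_{-\ii}^{\ii}P(z)e^{-nxz}\,\mathrm dz$ to the two segments from $-\ii$ to $z_x$ to $\ii$. They are within $\pi/12$ of the vertical, and $L'(z_x)=x+o(1)$. So on this path, equation~\eqref{eq:L} gives
\[
\re(L(z)-xz)\leq\re(L(z_x)-xz_x)-v|z-z_x|^2/6+o(1).
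\]
By Lemma~\ref{lem:annulus} and the maximum principle, $|Pe^{-nL}|\leq e^{O(m)}$ on the whole unit disc, and $|Pe^{-nL}|\geq e^{-O(m)}$ at $z_x$. The part of the path with $|z-z_x|\geq\eps$ is therefore exponentially smaller than the integrand at $z_x$. Applying Lemma~\ref{lem:laplace} to the rest, we find that
\[
I(x)=(1+o(1))\sqrt{\frac{2\pi}{nL''(z_x)}}\;(-z_x)^d\exp\big(nL(z_x)-nxz_x+E(z_x)\big).
\]
Only the factor $(-z_x)^d$ winds around $0$. Hence $I$ has exactly $d$ zeros in $|x|<\eps$. Since $|L(z_x)|+|xz_x|\leq36\eps^2$, we also get $|I(x)|\geq e^{-40\eps^2n}$ on $|x|=\eps$.

Finally, suppose that there are more than $d$ sign changes. Then $I+R$ has $d+1$ distinct zeros in $(-\eps,\eps)$. Let $Q$ be the polynomial of degree at most $d$ that agrees with $R$ at these points. By Newton's interpolation formula and equation~\eqref{eq:R},
\[
|Q(x)|\leq e^{-c_0n}\sum_{k=0}^d\frac{n^k}{k!}\leq e^{-c_0n}(e\lambda)^m=e^{-c_0n+o(n)}\qquad\text{for }|x|\leq\eps.
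\]
So $|Q|<|I|$ on $|x|=\eps$, and by Rouch\'e's theorem $I+Q$ has exactly $d$ zeros in the disc. But it vanishes at the $d+1$ interpolation points, a contradiction.
\end{proof}

The remaining two theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps$ from Proposition~\ref{prop:middle}, and apply Proposition~\ref{prop:tails} with $\eps/2$. For large $\lambda$, each of the two outer ranges of constant sign overlaps the middle window. So $\HH$ has at most $d$ sign changes, that is, at most $m$ signed regions. Corollary~\ref{cor:lower} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hermite}]
Put $\sigma=\sqrt{(m^2-1)n/12}$ and $\zeta=(\ell-nd/2)/\sigma$, and apply Cauchy's formula with $q=e^{\ii y/\sigma}$. The terms with $j\geq1$ in equation~\eqref{eq:closed} are $O((m-1)^n)$. For the term with $j=0$,
\[
\sigma^d(q;q)_d\big(q^{-d/2}[m]/m\big)^n\longrightarrow d!\,(-\ii y)^de^{-y^2/2},
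\]
and the left side is dominated by $d!\,|y|^de^{-cy^2}$ on $|y|\leq\pi\sigma$. Hence, uniformly in $\ell$,
\[
a_\ell=\frac{d!\,m^n}{\sqrt{2\pi}\,\sigma^m}\Big((-1)^d\He_d(\zeta)e^{-\zeta^2/2}+o(1)\Big).
\]
Each of the $d$ simple zeros of $\He_d$ forces a sign change at $\zeta=\zeta_i+o(1)$. By Theorem~\ref{thm:main}, there are no others.
\end{proof}

\section{Future directions}

By Theorem~\ref{thm:zeros}, Conjecture~\ref{conj} is equivalent to the statement that Descartes' rule is exact for $\HH$. Our proof of the upper bound treats factors of size $e^{O(m)}$ as small next to an $n$th power, so it does not reach $n$ close to $m$. The diagonal $n=m$ is a natural next case. An explicit value of $C$ would also be useful, since the conjecture for any given $m$ would then reduce to inspecting fewer than $Cm$ polynomials.

\end{document}
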